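\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Mm}{M_{\mathrm{magic}}}

\begin{document}
\title{Braids with small dilatation and the fundamental group of the magic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For each $n\ge 4$, Kin and Takasawa found the braid of least dilatation among the monodromies of $n$-punctured sphere fibers of the magic manifold. We give a short proof of their theorem from a presentation of the fundamental group with three generators and two relations. The braids are recognized by eliminating generators, the dilatations are read off from affine actions on the line, and the minimum is located by an identity for hyperbolic cosines. No step needs a computer.
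\end{abstract}

\section{Introduction}

Write $\mathcal{M}(\Sigma_{0,n})$ for the group of orientation preserving mapping classes of the $n$-punctured sphere, $\T(\phi)$ for the mapping torus of an element $\phi$, and $\lambda(\phi)$ for the dilatation when $\phi$ is pseudo-Anosov. A braid $\beta\in B_{n-1}$ determines an element $\Gamma(\beta)\in\mathcal{M}(\Sigma_{0,n})$, the boundary of the disk being collapsed to a puncture.

The magic manifold $\Mm$ is the complement of the alternating chain link $\mathcal{C}_3$ with three components, which is the $(2,2,2)$-pretzel link. It is hyperbolic of finite volume, and its fibrations account for the braids with small dilatation of Hironaka--Kin \cite{HK} and Venzke \cite{Venzke}. Following \cite{KT}, put
\begin{align*}
\mathcal{M}^n_{\mathrm{magic}}&=\{\phi\in\mathcal{M}(\Sigma_{0,n})\mid \T(\phi)\text{ is homeomorphic to }\Mm\},\\
T_{m,p}&=(\sigma_1^2\sigma_2\cdots\sigma_{m-1})^p\sigma_{m-1}^{-2}\in B_m,\\
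f_{(x,y,z)}(t)&=t^{x+y-z}-t^x-t^y-t^{x-z}-t^{y-z}+1.
\end{align*}
Two more braids are needed:
\begin{align*}
\beta_6&=\sigma_1\sigma_2^2\sigma_3\sigma_4\in B_5,\\
\beta_8&=(\sigma_1^{-1}\cdots\sigma_6^{-1})(\sigma_1^{-1}\cdots\sigma_4^{-1})(\sigma_1^{-1}\sigma_2^{-1}\sigma_3^{-1})\in B_7.
\end{align*}
Our purpose is a new proof of the main theorem of Kin and Takasawa.

\begin{thm}[{\cite[Theorem~1.1]{KT}}]\label{thm_main}
For $n\ge4$, define $\beta_n$ and $\xi_n$ by the following table.
\[
\begin{array}{|l|c|c|c|}
\hline
n&\beta_n&\xi_n&f_{\xi_n}(t)\\ \hline
4&T_{3,1}&(1,1,0)&t^2-4t+1\\
6&\beta_6&(3,2,1)&t^4-t^3-2t^2-t+1\\
8&\beta_8&(5,3,2)&t^6-t^5-2t^3-t+1\\
2k+1,\ k\ge2&T_{2k,2}&(k,k-1,0)&t^{2k-1}-2(t^{k}+t^{k-1})+1\\
4k+2,\ k\ge2&T_{4k+1,2k-1}&(2k+1,2k-1,0)&t^{4k}-2(t^{2k+1}+t^{2k-1})+1\\
8k+4,\ k\ge1&T_{8k+3,2k+1}&(4k+3,4k-1,0)&t^{8k+2}-2(t^{4k+3}+t^{4k-1})+1\\
8k+8,\ k\ge1&T_{8k+7,2k+1}&(4k+5,4k+1,0)&t^{8k+6}-2(t^{4k+5}+t^{4k+1})+1\\ \hline
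\end{array}
\]
Then $\phi_n=\Gamma(\beta_n)$ belongs to $\mathcal{M}^n_{\mathrm{magic}}$ and has the least dilatation in this set. That dilatation is the largest real root of $f_{\xi_n}$. Every minimizer is conjugate to $\phi_n$ by a homeomorphism of $\Sigma_{0,n}$, and is conjugate in $\mathcal{M}(\Sigma_{0,n})$ to $\phi_n$ or $\phi_n^{-1}$.
\end{thm}

The last sentence makes precise the uniqueness up to conjugacy asserted in \cite{KT}. It cannot be strengthened: $\phi_n^{-1}$ is also a minimizer, and no orientation preserving homeomorphism conjugates it to $\phi_n$ (Proposition~\ref{prop_inverse}).

The proof in \cite{KT} computes McMullen's Teichm\"uller polynomial \cite{McMullen} of a fiber face. It lists all fibers of genus $0$, with a separate check of the classes with $x+y+z\le79$, and compares them by the strict concavity of the reciprocal of entropy together with numerical values of roots. The braids $T_{m,p}$ are then produced by disk twists along a continued fraction, and $\beta_6$, $\beta_8$ by link isotopies and a computation of super summit sets. Kin \cite{Kin} later described all monodromies of $\Mm$ by branched surfaces, and Hirose--Kin \cite{HiroseKin} extended the disk twist construction to other braids. Tsang--Zeng \cite{TZ} proved a lower bound for all pseudo-Anosov braids by a computer-assisted analysis of train tracks. It implies the lower bound in Theorem~\ref{thm_main} for all but finitely many $n$, but leaves the list of minimizers open.

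We keep from \cite{KT} the reduction to one fiber face and the count of punctures, and replace the remaining steps as follows.
\begin{itemize}
\item The mapping torus group of each braid above reduces in a few lines to
\[
\langle b,c,d\mid [b,d],\ [c,\,bc^{-1}dc^{-1}b]\rangle,
\]
which is the group of $\mathcal{C}_3$. Waldhausen's theorem then identifies the manifold and the class of the fibration at once. There is no induction on $(m,p)$.
\item The polynomial $f_{(x,y,z)}$ is the solvability condition for two linear equations. The principles used here are known. For the relation between dilatations, homology twisted by a sign, and Alexander polynomials, see \cite{BB,McMullen,Parlak}. Detecting zeros of an Alexander polynomial by affine actions goes back to Burde \cite{Burde} and de Rham \cite{deRham}.
\item For a fiber $\Sigma_{0,n}$, the equation $f_{(x,y,z)}(e^{2s})=0$ reads
\[
\cosh((n-2)s)=2\cosh((x-y)s)\cosh(zs).
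\]
So only classes with small $|x-y|$ and $|z|$ can compete, and neither the list of all genus $0$ fibers nor any numerical root is required.
\end{itemize}

Section~\ref{sec_facts} states the general theorems that we quote. Section~\ref{sec_magic} proves Theorem~\ref{thm_main}, without using any result of \cite{KT}. Section~\ref{sec_further} concerns the sharpness of the uniqueness statement.

\section{Notation and basic facts}\label{sec_facts}

\subsection{Hyperbolic surface bundle over the circle}

Let $M$ be an orientable hyperbolic $3$-manifold of finite volume. We do not distinguish $M$ from its compactification by tori. A fibration over the circle with connected fiber defines a primitive class $\xi\in H^1(M;\Z)=\mathrm{Hom}(\pi_1M,\Z)$. We call such a class \emph{fibered}, and write $\lambda(\xi)$ for the dilatation of its monodromy. The Thurston norm is denoted by $X_T$.

\begin{thm}[Thurston \cite{Thurston}]\label{thm_thurston}
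A fibered class $\xi$ determines its fiber $F$ up to isotopy, and $X_T(\xi)=-\chi(F)$. It lies in the open cone over a top dimensional face of the unit ball of $X_T$, and all primitive integral classes in this open cone are fibered.
\end{thm}

In particular, a homeomorphism $\T(\phi)\to\T(\phi')$ that matches the classes of the two fibrations can be isotoped to carry fiber to fiber. It then gives a homeomorphism conjugating $\phi$ to $\phi'$, which preserves orientation if the original one does.

\begin{thm}[Fried \cite{Fried}; see also {\cite[Section~3]{McMullen}}]\label{thm_fried}
Let $M$ be the mapping torus of a pseudo-Anosov homeomorphism, and let $\mathcal{L}$ be the suspension of its stable foliation. The fiber $F$ of any fibered class in the same open cone can be isotoped to a cross section of the suspension flow. The first return map is then its pseudo-Anosov monodromy, with stable foliation $\mathcal{L}\cap F$.
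\end{thm}

\begin{thm}[Waldhausen {\cite[Corollary~6.5]{Waldhausen}}]\label{thm_wald}
For $\phi\in\mathcal{M}(\Sigma_{0,n})$, $n\ge4$, every isomorphism $\pi_1\T(\phi)\to\pi_1M$ is induced by a homeomorphism.
\end{thm}

Waldhausen's statement is for isomorphisms that respect the peripheral structure, between Haken manifolds with incompressible boundary. Here the peripheral condition is automatic, because $\partial\T(\phi)$ consists of tori and every $\Z^2$ in $\pi_1M$ lies in a cusp subgroup.

\subsection{Dilatation and affine actions}

The next lemma is a form of the standard fact that the dilatation is seen in homology once the foliations are orientable, cf.\ \cite[Section~4]{BB}.

\begin{lem}\label{lem_affine}
Let $M$ be the mapping torus of a pseudo-Anosov homeomorphism $\Phi:F\to F$ whose singularities are all at punctures. Let $\xi$ be the class of the fibration, and let $\omega:\pi_1M\to\{\pm1\}$ record whether a loop preserves the coorientation of the suspended stable foliation. Let $E$ be the set of $t>0$, $t\ne1$, for which $\pi_1M$ has an affine action on $\R$ with slopes $\rho_t(g)=\omega(g)t^{\xi(g)}$ and with no global fixed point. Then $E\neq\emptyset$ and $\lambda(\Phi)=\max(E\cup E^{-1})$.
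\end{lem}

\begin{proof}
Affine actions with slopes $\rho_t$ are $1$-cocycles, and those with a global fixed point are coboundaries. Thus $t\in E$ means $H^1(M;\R_{\rho_t})\ne0$. By the Wang sequence, the set of positive eigenvalues other than $1$ of $\Phi^*$ on $V=H^1(F;\R_\omega)$ is $E$ or $E^{-1}$, according to conventions. (The term $H^0(F;\R_\omega)$ does not contribute, since $\Phi^*$ acts on it by $\pm1$.)

Let $\widetilde F\to F$ be the double cover formed by the coorientations of the stable foliation, and let $\widetilde\Phi$ be the natural lift of $\Phi$. Then $V$ is the anti-invariant part of $H^1(\widetilde F;\R)$. Put $\lambda=\lambda(\Phi)$. All eigenvalues of $\widetilde\Phi^*$ have modulus in $[\lambda^{-1},\lambda]$, because the punctures contribute only roots of unity and $\widetilde\Phi$ is $\lambda$-bi-Lipschitz on the closed flat surface obtained by filling them. The transverse measure is an anti-invariant closed $1$-form $\eta$ with $\widetilde\Phi^*\eta=\lambda\eta$. It is not exact, since its product with the closed form of the other foliation is the area form of that closed surface. So $\lambda$ is an eigenvalue on $V$.
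\end{proof}

\subsection{Braids}

The fundamental group of the $m$-punctured disk is free on loops $e_1,\dots,e_m$ around the punctures. The group $B_m$ acts on it from the left by Artin's formulas \cite{Birman}
\[
\sigma_i(e_i)=e_ie_{i+1}e_i^{-1},\qquad\sigma_i(e_{i+1})=e_i,\qquad\sigma_i(e_j)=e_j\quad(j\ne i,i+1).
\]
In the basis $g_i=e_1\cdots e_i$, with $g_0=1$, these become
\begin{equation}\label{eq_artin}
\sigma_i(g_i)=g_{i+1}g_i^{-1}g_{i-1},\qquad\sigma_i(g_j)=g_j\quad(j\ne i).
\end{equation}
The group $\pi_1\T(\Gamma(\beta))$ is obtained by adjoining a generator $\tau$ and the relations $\tau g\tau^{-1}=\beta(g)$, where $g$ runs through any free basis. The automorphism $\beta$ may be changed by an inner one. Up to sign, the class of the fibration sends $\tau$ to $1$ and the free group to $0$.

Replacing every $\sigma_i$ by $\sigma_i^{-1}$ gives the \emph{mirror} of $\beta$. This conjugates $\Gamma(\beta)$ by a reflection, so the mapping torus and its class are unchanged up to homeomorphism.

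\section{Magic manifold}\label{sec_magic}

\subsection{Fundamental group and fiber face}

Draw $\mathcal{C}_3$ as a pretzel link with three columns, each a full twist on two strands. Let $a,b,c$ be meridians of the top arcs, oriented so that the loops around the six strands at the top are $(a,b^{-1})$, $(b,c^{-1})$, $(c,a^{-1})$. Put $w_1=ab^{-1}$, $w_2=bc^{-1}$, $w_3=ca^{-1}$. Descending the $i$th column replaces each of its two loops $g$ by $w_i^{-1}gw_i$. (This fixes the handedness, which does not affect the homeomorphism type of the complement.)

The bottom arc between the first two columns gives $w_1^{-1}bw_1=w_2^{-1}bw_2$. That is, $b$ commutes with $w_1w_2^{-1}=ab^{-1}cb^{-1}$, which is its longitude up to a power of $b$. The other two arcs give the cyclic permutations of this relation. Hence
\begin{equation}\label{eq_G1}
G=\pi_1\Mm=\langle a,b,c\mid[a,ca^{-1}b],\ [b,ab^{-1}c],\ [c,bc^{-1}a]\rangle,
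\end{equation}
and the three commuting pairs generate the three cusp subgroups. Since $w_1w_2w_3=1$, any one relation follows from the other two. Dropping the first and setting $d=ab^{-1}c$, we get
\begin{equation}\label{eq_G2}
G=\langle b,c,d\mid[b,d],\ [c,\,bc^{-1}dc^{-1}b]\rangle,\qquad a=dc^{-1}b.
\end{equation}
We write $\xi\in H^1(\Mm;\R)$ as $(x,y,z)=(\xi(a),\xi(b),\xi(c))$.

\begin{lem}\label{lem_sym}
The map $\xi\mapsto-\xi$ and all permutations of $(x,y,z)$ are induced by orientation preserving homeomorphisms of $\Mm$.
\end{lem}

\begin{proof}
Space the three rings evenly along a round circle. The rotation by $2\pi/3$ permutes them cyclically. The half turn about a diameter through a clasp exchanges two of them. The half turn of $S^3$ about the circle itself reverses each of them, and so induces $-1$. The first two act by signed permutations of the meridians. In each case the three signs agree, because the three linking numbers are equal and nonzero.
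\end{proof}

Thurston \cite[Example~3]{Thurston} showed that the unit ball is the parallelepiped with vertices $\pm(1,0,0)$, $\pm(0,1,0)$, $\pm(0,0,1)$, $\pm(1,1,1)$. (The signs in the last pair of vertices are forced by Lemma~\ref{lem_sym}.) The symmetries of Lemma~\ref{lem_sym} permute its six faces transitively. The open cone over one face is
\[
\mathcal{K}=\{(x,y,z)\mid\min(x,y)>\max(0,z)\},\qquad X_T=x+y-z\ \text{ on }\mathcal{K}.
\]
Call a primitive integral class \emph{normalized} if it lies in $\mathcal{K}$ and $x\ge y$. Every fibered class is carried to a normalized one by a symmetry of Lemma~\ref{lem_sym}.

The number of punctures of the fiber in a given cusp is the index in $\Z$ of the image under $\xi$ of the cusp subgroup. By \eqref{eq_G1} these numbers are
\begin{equation}\label{eq_punct}
n_a=\gcd(x,y+z),\qquad n_b=\gcd(y,z+x),\qquad n_c=\gcd(z,x+y).
\end{equation}

\subsection{Monodromy}

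Say that a braid $\beta$ \emph{realizes} $\xi$ if some homeomorphism $\T(\Gamma(\beta))\to\Mm$ carries the class of the fibration to $\xi$. By Theorem~\ref{thm_wald}, an isomorphism of groups with this property suffices. By Lemma~\ref{lem_sym}, the sign of $\xi$ and the order of its coordinates do not matter.

\begin{prop}\label{prop_T}
Let $x,y,p$ be positive integers with $xp\equiv1\pmod{x+y}$. Then $T_{x+y+1,p}$ realizes $(x,y,0)$.
\end{prop}

\begin{proof}
Put $q=x+y$ and $xp=1+rq$, so that $1+yp=(p-r)q$. Let $h=e_1$. Define $\mu_i$ for all $i\in\Z$ by $\mu_i=e_i$ for $2\le i\le q+1$ and $\mu_{i+q}=h\mu_ih^{-1}$. Then $h$ and the $\mu_i$, with $i$ in any complete residue system modulo $q$, form a free basis.

Up to conjugation by $e_1$, the braid $\sigma_1\cdots\sigma_q$ acts as the cyclic shift $e_1\mapsto e_2\mapsto\dots\mapsto e_{q+1}\mapsto e_1$. Composing with $\sigma_1$, we find that $\sigma_1^2\sigma_2\cdots\sigma_q$ acts, up to an inner automorphism, by
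\[
R(h)=h,\qquad R(\mu_i)=\mu_{i+1}\quad(i\in\Z).
\]
The braid $\sigma_q^2$ fixes $h$ and each $\mu_i$ with $i\not\equiv0,1\pmod q$. For $i=0,1$ it sends $\mu_i$ to $w\mu_iw^{-1}$, where $w=\mu_0\mu_1$.

The relations of the mapping torus can be written $\tau\sigma_q^2(g)\tau^{-1}=R^p(g)$. We impose them on the basis
\[
h;\qquad\mu_0,\mu_p,\dots,\mu_{(x-1)p};\qquad\mu_1,\mu_{1+p},\dots,\mu_{1+(y-1)p},
\]
whose indices are congruent to $0,p,\dots,(q-1)p$. The relation for $h$ is $[\tau,h]=1$. In each of the two lists, every relation but the last defines the next generator. After eliminating these generators we are left with $\tau,h,\mu_0,\mu_1$ and
\[
[\tau,h]=1,\qquad(Aw)\mu_0(Aw)^{-1}=\mu_1,\qquad(Bw)\mu_1(Bw)^{-1}=\mu_0,
\]
where $A=h^{-r}\tau^x$ and $B=h^{r-p}\tau^y$. The exponents have determinant $xp-rq=1$. We may therefore replace the commuting generators $\tau,h$ by the commuting generators $A,B$. The presentation is now independent of $x,y,p$.

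Use $w$ as a generator in place of $\mu_1$. Since $w\mu_1w^{-1}=w\mu_0^{-1}$, the third relation says $w=B^{-1}\mu_0B\mu_0$. It eliminates $w$, and gives $\mu_1=(B\mu_0)^{-1}\mu_0(B\mu_0)$. The second relation then says that $\mu_0$ commutes with
\[
B\mu_0Aw=\bigl(B\mu_0(AB^{-1})\mu_0B\bigr)\mu_0.
\]
This is \eqref{eq_G2} with $b=B$, $c=\mu_0^{-1}$, $d=AB^{-1}$. The class of the fibration takes the values $y$, $0$, $x-y$ on $b,c,d$, and hence the value $x$ on $a=dc^{-1}b$.
\end{proof}

\begin{prop}\label{prop_two}
The braid $\beta_6$ realizes $(3,2,1)$, and $\beta_8$ realizes $(5,3,2)$.
\end{prop}

\begin{proof}
(1) Put $v=g_1g_3^{-1}g_2g_1^{-1}$. By \eqref{eq_artin}, $\beta_6$ acts by
\[
g_1\mapsto g_2g_1^{-1},\qquad g_i\mapsto g_{i+1}v\quad(i=2,3,4),\qquad g_5\mapsto g_5.
\]
Adjoin the generator $s=v\tau$. The first four relations eliminate $g_2,\dots,g_5$, as $g_i=\tau^{i-1}g_1\tau^{-1}g_1s^{2-i}$. There remain the generators $\tau,g_1,s$, the definition of $s$, and $[\tau,g_5]=1$. These two relations read
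\[
s=g_1sg_1^{-1}\tau g_1^{-1}\tau^{-1}g_1,\qquad[\tau,\ s^3g_1^{-1}\tau g_1^{-1}]=1.
\]
Substituting $s=b\tau^{-1}g_1$ turns them into
\[
[b,g_1]=1,\qquad[\tau,\ b\tau^{-1}(g_1b)\tau^{-1}b]=1.
\]
This is \eqref{eq_G2} with $c=\tau$ and $d=g_1b$. The class takes the values $2,1,2$ on $b,c,d$, and so it is $(3,2,1)$.

(2) We use the mirror $\delta_7\delta_5\delta_4$ of $\beta_8$, where $\delta_j=\sigma_1\cdots\sigma_{j-1}$. By \eqref{eq_artin}, $\delta_j$ sends $g_i$ to $g_{i+1}g_1^{-1}$ if $i<j$ and fixes it otherwise. Thus $\delta_7\delta_5\delta_4$ sends $g_1,\dots,g_7$ to
\[
g_4g_3^{-1},\quad g_5g_3^{-1},\quad g_6g_3^{-1},\quad g_6g_2^{-1},\quad g_6g_1^{-1},\quad g_7g_1^{-1},\quad g_7.
\]
Write $g_3=\tau s$. The relations for $g_1,g_2,g_3,g_6$ eliminate
\[
g_4=\tau g_1s,\qquad g_5=\tau g_2s,\qquad g_6=\tau^2s^2,\qquad g_7=\tau^3s^2\tau^{-1}g_1.
\]
Replace $g_1,g_2$ by $b=s\tau^{-1}g_1$ and $e=s\tau^{-1}g_2$. The relations for $g_4,g_5,g_7$ become
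\[
be=s\tau^{-1}s^2=eb,\qquad[\tau,sb]=1.
\]
Finally replace $s,e$ by $c=sb$ and $d=beb$. The first two relations say that $[b,d]=1$ and
\[
\tau^{-1}=s^{-1}bes^{-2}=(bc^{-1}dc^{-1}b)\,c^{-1}.
\]
Eliminating $\tau$ from the third relation gives \eqref{eq_G2}. The class takes the values $-1,-2,-2$ on $s,b,e$, and hence $-3,-6,-5$ on $c,d,a$. So it is $-(5,2,3)$.
\end{proof}

\subsection{Dilatation}

\begin{prop}\label{prop_dil}
Every primitive integral class $\xi\in\mathcal{K}$ is fibered, and $\lambda(\xi)$ is the largest real root of $f_\xi$.
\end{prop}

\begin{proof}
We first determine the affine actions of $G$ on $\R$ in which $a,b,c$ have given nonzero slopes $A\ne1$, $B\ne1$, $C$. After a translation, $a$ fixes $0$. Let $Q$ be the fixed point of $b$. An affine map commutes with $a$ (resp.\ $b$) exactly when it fixes $0$ (resp.\ $Q$). So the first two relations of \eqref{eq_G1} say $c(a^{-1}b(0))=0$ and $c(Q)=ba^{-1}(Q)$, that is,
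\[
c\Bigl(\frac{1-B}{A}\,Q\Bigr)=0,\qquad c(Q)=\Bigl(\frac BA+1-B\Bigr)Q.
\]
Subtracting, we see that such a map $c$ of slope $C$ exists if and only if $Q\cdot D(A,B,C)=0$, where
\[
D(A,B,C)=AB+BC+CA-A-B-C.
\]
The action has a global fixed point exactly when $Q=0$. Hence an action with no global fixed point exists if and only if $D(A,B,C)=0$.

By Proposition~\ref{prop_T}, $T_{3,1}$ realizes $(1,1,0)\in\mathcal{K}$, and the first assertion follows from Theorem~\ref{thm_thurston}. The fiber of this class is $\Sigma_{0,4}$. By the Euler--Poincar\'e formula, its stable foliation has one prong at each puncture and no other singularity. Let $\omega$ be the coorientation character of the suspension. By Theorem~\ref{thm_fried}, Lemma~\ref{lem_affine} applies to every fibered class in $\mathcal{K}$ with this same $\omega$.

For $x=y=p=1$, the proof of Proposition~\ref{prop_T} gives $c=\mu_0^{-1}$ and $d=h$. These are loops around $1$-pronged punctures, so $\omega(c)=\omega(d)=-1$. Since $d=ab^{-1}c$, we have $\omega(a)=\omega(b)=\varepsilon$ for some sign $\varepsilon$. Lemma~\ref{lem_affine} for the class $(1,1,0)$ shows that $D(\varepsilon t,\varepsilon t,-1)=t^2-4\varepsilon t+1$ has a positive root. Thus $\varepsilon=1$.

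For $\xi=(x,y,z)$, the set $E$ of Lemma~\ref{lem_affine} therefore consists of the positive roots $t\ne1$ of
\[
D(t^x,t^y,-t^z)=t^zf_\xi(t).
\]
As $f_\xi$ is reciprocal, $E=E^{-1}$, and the proposition follows.
\end{proof}

\subsection{Fiber surface of genus $0$}

Fix $n\ge4$ and put $N=n-2$. Let $\mathcal{H}_n$ be the set of normalized classes with fiber $\Sigma_{0,n}$. For $\xi=(x,y,z)\in\mathcal{H}_n$ put $u=x-y\ge0$. Then
\begin{equation}\label{eq_planar}
N=x+y-z=2y+u-z,\qquad n_a+n_b+n_c=N+2,
\end{equation}
and \eqref{eq_punct} shows that
\begin{equation}\label{eq_div}
n_a\mid u-z,\qquad n_b\mid u+z,\qquad n_c\mid z.
\end{equation}
Let $u_0$ be the least value of $x-y$ over coprime integers $x\ge y>0$ with $x+y=N$. Explicitly,
\[
u_0=\begin{cases}0&N=2,\\1&N\text{ odd},\\2&N\equiv0\pmod4,\\4&N\equiv2\pmod4,\ N\ge6.\end{cases}
\]
For $n\ne6,8$, the class $\xi_n$ is the one with $z=0$ and $u=u_0$.

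\begin{lem}\label{lem_small}
Let $\xi\in\mathcal{H}_n$ with $z\ne0$. Then $1\le u\le z$. If moreover $z<u_0$, then $\xi$ is $(3,2,1)$, $(5,3,2)$ or $(5,4,3)$.
\end{lem}

\begin{proof}
Write $S=n_a+n_b+n_c$, so that $S=N+2$. If $z<0$, then $S\le x+y+|z|=N$, which is impossible. So $0<z<y$, and $N\ge3$. If $u=0$, then $x=y$ is prime to $z$, and $S\le1+1+2<N+2$. If $u>z$, then \eqref{eq_punct} and \eqref{eq_div} give $S\le(u-z)+y+z<N$. Hence $1\le u\le z$.

Suppose $z<u_0$. Then $z\le3$ and $N$ is even, so $u\equiv z\pmod2$ by \eqref{eq_planar}. Thus $(u,z)=(1,3)$ or $u=z$.

If $(u,z)=(1,3)$, then $2y=S\le2+4+3$ by \eqref{eq_div}. Since $y>3$, we get $\xi=(5,4,3)$.

If $u=z$, then $x=y+z$ and $\gcd(y,z)=1$. By \eqref{eq_punct},
\[
2y+2=S=(y+z)+\gcd(y,2)+\gcd(z,2)\le y+z+3,
\]
and so $y=z+1$. For $z=3$ we would have $N=8$ and $u_0=2<z$. The values $z=1,2$ give $(3,2,1)$ and $(5,3,2)$.
\end{proof}

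\begin{prop}\label{prop_min}
If $\xi\in\mathcal{H}_n$ and $\xi\ne\xi_n$, then $\lambda(\xi)>\lambda(\xi_n)$.
\end{prop}

\begin{proof}
Pairing the reciprocal terms of $f_\xi$ gives
\begin{align*}
\tfrac12e^{-Ns}f_\xi(e^{2s})&=\cosh(Ns)-\cosh((u+z)s)-\cosh((u-z)s)\\
&=\cosh(Ns)-2W_\xi(s),
\end{align*}
where $W_\xi(s)=\cosh(us)\cosh(zs)$. The same holds for $\xi_n$, with the same $N$. It suffices to show $W_\xi(s)>W_{\xi_n}(s)$ for $s>0$. Indeed, the monic polynomial $f_\xi$ is then negative at $\lambda(\xi_n)$, so it has a larger root, and Proposition~\ref{prop_dil} applies.

If $z=0$, then $u\ge u_0$. So $W_\xi(s)\ge\cosh(u_0s)$, with equality only for $u=u_0$. If $z\ne0$ and $\xi$ is not one of the three classes in Lemma~\ref{lem_small}, then $u\ge1$ and $z\ge u_0$, so $W_\xi(s)>\cosh(u_0s)$. This settles $n\ne6,8$.

For $n=6$ we have $u_0=2$, and it remains to note that
\[
W_{(3,2,1)}(s)=\cosh^2s<\cosh2s.
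\]
For $n=8$ we have $u_0=4$, and
\[
W_{(5,3,2)}(s)=\frac{\cosh4s+1}{2}<W_{(5,4,3)}(s)=\frac{\cosh4s+\cosh2s}{2}<\cosh4s.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm_main}}\label{sec_proof}

The braid $\beta_n$ realizes $\xi_n$. For $n=6,8$ this is Proposition~\ref{prop_two}. For the other $n$ it is Proposition~\ref{prop_T}, applied with the following congruences $x\cdot p\equiv1$:
\begin{gather*}
1\cdot1\equiv1\pmod2,\qquad k\cdot2\equiv1\pmod{2k-1},\\
(2k-1)(2k-1)\equiv1\pmod{4k},\\
(4k+3)(2k+1)\equiv1\pmod{8k+2},\\
(4k+1)(2k+1)\equiv1\pmod{8k+6}.
\end{gather*}
Thus $\phi_n\in\mathcal{M}^n_{\mathrm{magic}}$, and $\lambda(\phi_n)$ is the largest real root of $f_{\xi_n}$ by Proposition~\ref{prop_dil}. Identify $\T(\phi_n)$ with $\Mm$ so that its class is $\xi_n$, and orient $\Mm$ accordingly.

Let $\phi\in\mathcal{M}^n_{\mathrm{magic}}$ and let $H:\T(\phi)\to\Mm$ be a homeomorphism. After composing $H$ with an orientation preserving symmetry from Lemma~\ref{lem_sym}, the class of the fibration of $\T(\phi)$ is carried to some $\xi\in\mathcal{H}_n$. By Proposition~\ref{prop_min}, $\lambda(\phi)\ge\lambda(\phi_n)$, with equality only if $\xi=\xi_n$.

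In the case of equality, the remark after Theorem~\ref{thm_thurston} gives a homeomorphism conjugating $\phi$ to $\phi_n$. It preserves orientation if $H$ does. If $H$ reverses orientation, apply the same argument to $\phi^{-1}$, whose mapping torus is $\T(\phi)$ with the opposite orientation. This shows that $\phi^{-1}$ is conjugate to $\phi_n$ in $\mathcal{M}(\Sigma_{0,n})$. \qed

\section{Further discussion}\label{sec_further}

Both alternatives at the end of Theorem~\ref{thm_main} are needed for every $n$.

\begin{prop}\label{prop_inverse}
For $n\ge4$, the elements $\phi_n$ and $\phi_n^{-1}$ are not conjugate in $\mathcal{M}(\Sigma_{0,n})$. Hence the minimizers form exactly two conjugacy classes of this group, which a reflection interchanges.
\end{prop}

\begin{proof}
If they were conjugate for some $n$, then $\Mm$ would have an orientation reversing homeomorphism. In Section~\ref{sec_proof}, applied to $\phi=\phi_4^{-1}$, we could then take $H$ to preserve orientation. So $\phi_4^{-1}$ would be conjugate to $\phi_4$ in $\mathcal{M}(\Sigma_{0,4})$. This group is the quotient of $B_4$ by the relators $\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1$ and $(\sigma_1\sigma_2\sigma_3)^4$ \cite{Birman}, so the exponent sum modulo $6$ is a conjugacy invariant. It equals $1$ for $T_{3,1}=\sigma_1^2\sigma_2^{-1}$ and $-1$ for its inverse, a contradiction.
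\end{proof}

\end{document}
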